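# Classifying composite orders in layered models via correlation inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** When several spin systems are coupled, products of spins from different layers may order while the individual layers do not. Numerical work has detected such composite order in the Ashkin–Teller bilayer and has asked what happens with more layers. We study a stack of $N$ Ashkin–Teller layers with ferromagnetic couplings in any dimension $d\ge2$. We prove that the ordered products always form one of $N+1$ explicit groups, and that exactly $\lfloor N/2\rfloor$ phases with purely composite order occur. At weak intralayer coupling these appear one after another, from the centre of the stack outwards, and we compute the transition lines to leading order. The trilayer has exactly four phases, one of which has no bilayer analogue. A periodic stack has only three, whatever $N$. We also give a procedure that provably identifies the order parameters of a layered ferromagnet from its snapshots and couplings.

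## 1. Introduction

Finding the order parameter is a central difficulty in reconstructing a phase diagram, and machine learning has become a common tool for it [1–3]. Layered models are a demanding test, because $N$ layers of Ising spins offer $2^N-1$ candidate products.

Rządkowski, Defenu, Chiacchiera, Trombettoni and Bighin [4] applied convolutional networks to this problem. They found two phases in the Ising bilayer and trilayer, and recovered the three phases of the Ashkin–Teller bilayer. They left open the trilayer and three-dimensional Ashkin–Teller models, and the identification of a hidden order parameter. Later work related such classifiers to the Fisher information [5], which signals a transition but does not say what orders.

Our goal is to determine the composite orders for every number of layers. By a *phase* we mean a pattern of ordered products, defined in Section 2.

The closest rigorous results concern two layers. Pfister [6] proved that the bilayer has an intermediate phase at strong interlayer coupling, and Aoun, Dober and Glazman [7] established its complete ferromagnetic phase diagram on $\mathbb Z^2$. Giuliani and Mastropietro [8] located the critical points of two weakly coupled planar layers. Beyond two layers, Fernández and Slawny [9] constructed ferromagnets with many transitions, and Grest and Widom [10] studied the model in which all pairs of layers interact. Without intralayer coupling, the stack considered here decouples into Ising models [11]. We know of no earlier classification of its phases for $N\ge3$.

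Our motivation is threefold. First, one wants to know which of the exponentially many candidates can order at all (Theorem 1). Second, one wants to know whether identical layers with identical couplings order together. They do not: the number of transitions grows with $N$ (Theorem 2). Third, one wants to read the order parameter from data with a guarantee (Proposition 1).

## 2. Identifying ordered phases in classical spin models

Consider spins $\sigma^a_x=\pm1$, with $x\in\mathbb Z^d$ and $a=1,\dots,N$. A *character* is a finite product of spins. A *ferromagnet* has weight $\exp\sum_iJ_i\chi_i$, with characters $\chi_i$ and couplings $J_i\ge0$ that include the inverse temperature. We write $\langle\cdot\rangle_\Lambda$ for the state with all spins frozen to $+1$ outside a box $\Lambda$, and $\langle\cdot\rangle$ for its infinite-volume limit. We use the Griffiths inequalities [12,13].

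- **(G1)** $\langle\chi\rangle_\Lambda\ge0$ and $\langle\chi\chi'\rangle_\Lambda\ge\langle\chi\rangle_\Lambda\langle\chi'\rangle_\Lambda$. Hence $\langle\chi\rangle_\Lambda$ increases when a coupling is increased or a character is frozen to $+1$.
- **(G2)** For couplings of arbitrary sign, $|\langle\chi\rangle_\Lambda|$ is at most its value with couplings $|J_i|$.

For a set $A$ of layers, put
$$\sigma^A_x=\prod_{a\in A}\sigma^a_x,\qquad m_A=\langle\sigma_0^A\rangle,\qquad \mathcal O=\{A:m_A>0\}.$$
By (G1), $\mathcal O$ is a group under the symmetric difference $\triangle$. We identify phases with the values of $\mathcal O$.

This definition misses no product order. By (G2), no Gibbs state orders a product outside $\mathcal O$. Moreover, suppose each layer has a positive nearest-neighbour coupling. Then (G1) shows that a character spread over several sites has positive expectation exactly when the set of layers it meets an odd number of times belongs to $\mathcal O$.

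We also use the Edwards–Sokal representation [14,15]. Given the spins, open the bond $i$ with probability $1-e^{-2J_i}$ if $\chi_i=1$, and leave it closed otherwise. Given the bonds $\omega$, the spins are uniform on the group of *compatible* configurations, those with $\chi_i=1$ for every open $i$. A character is *determined* if it equals $1$ on this group; otherwise its conditional mean is zero. Therefore
$$\langle\chi\rangle_\Lambda=\mathbb P(\chi\text{ is determined}).\tag{1}$$
The weight of $\omega$ is proportional to $2^{-\operatorname{rank}\omega}\prod_i(e^{2J_i}-1)^{\omega_i}$, where the rank is that of the open constraints over $\mathbb F_2$. Rank is submodular, so $\omega$ satisfies the FKG inequality.

Equation (1) suggests a procedure. For each of $M$ independent snapshots in $\Lambda$, draw $\omega$ and compute the group $V=\{A:\sigma_0^A\text{ is determined}\}$. Output the group generated by the $M$ results. The last step is in the spirit of Simon's algorithm [16].

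**Proposition 1.** *Suppose that $\mathcal O$ has a basis with all $m_A\ge m$, and that $\langle\sigma^A_0\rangle_\Lambda\le\gamma$ for every $A\notin\mathcal O$. The procedure returns $\mathcal O$ with probability at least $1-Ne^{-mM}-M2^N\gamma$. Its cost is polynomial in $M$, $N$, $|\Lambda|$ and the number of interaction terms.*

*Proof.* The group $V$ is the intersection of the span of the open constraints with the span of the spins at the origin, so Gaussian elimination finds it. By (1), each basis element is missed in all snapshots with probability at most $e^{-mM}$. Each $A\notin\mathcal O$ appears in some snapshot with probability at most $M\gamma$. A union bound concludes. ∎

Since $\gamma\to0$ as $\Lambda$ grows, the procedure is consistent at all couplings. If $\gamma$ decays exponentially in the side of $\Lambda$, a side of order $N+\log M$ suffices. Unlike the network of [4], the procedure needs the couplings. In return it names the order parameters without enumerating candidates.

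Below, $\beta_*$ is the critical coupling of the Ising model on $\mathbb Z^d$. The spontaneous magnetization vanishes at $\beta_*$ for every $d\ge2$ [17,18], so the Gibbs state there is unique. Let $\theta\in(0,1)$ be its nearest-neighbour correlation. For $d=2$ one has $\theta=1/\sqrt2$.

## 3. Multilayer Ising models

For an edge $e=xy$ write $\varepsilon^a_e=\sigma^a_x\sigma^a_y$. The multilayer Ising model is
$$-H=J\sum_{a,e}\varepsilon^a_e+K\sum_{a<N}\sum_x\sigma^a_x\sigma^{a+1}_x,\qquad K>0.$$
The absence of composite order here is a standard consequence of (G1). Since $m_{\{a,a+1\}}\ge\tanh K$, every even set belongs to $\mathcal O$, and these sets break no symmetry. The even sets have index two, so all odd products order simultaneously. They are ordered for $J>\beta_*$. They are disordered for $NJ<\beta_*$, by comparison with $K=\infty$. Thus there are two phases for every $N$, as observed in [4] for $N=2,3$.

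## 4. Composite orders: the multilayer Ashkin–Teller model

We now take $N\ge2$, $J,K\ge0$ and
$$-H=J\sum_{a=1}^N\sum_e\varepsilon^a_e+K\sum_{a=1}^{N-1}\sum_e\varepsilon^a_e\varepsilon^{a+1}_e.\tag{2}$$
For $\ell=N,N-2,\dots$ with $\ell\ge1$, consider the $\ell$ central layers. Let $F_\ell$ be the group of all their subsets. For $\ell\ge2$, let $E_\ell$ be the group of their even subsets. In the phase $F_\ell$ the central layers are magnetized. In the phase $E_\ell$ the order is purely composite.

**Theorem 1.** *For all $J,K\ge0$, the group $\mathcal O$ is trivial, or equals some $E_\ell$, or equals some $F_\ell$. This leaves $N+1$ possibilities. If $J\ge K$, no $E_\ell$ occurs.*

The proof folds the stack. This adapts the reflection argument of Messager and Miracle-Solé [19] to the layer index.

Let $r$ be an integer or half-integer with $3/2\le r\le(N+1)/2$. Put $\pi(b)=2r-b$ for $b<r$, and $\pi(b)=b$ otherwise. Let $\pi A$ be the set of layers with an odd number of preimages in $A$.

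**Lemma 1.** $m_A\le m_{\pi A}$.

*Proof.* In finite volume, condition on the fields $\rho^b=\sigma^b\sigma^{\pi(b)}$ for $b<r$. The remaining variables are the layers $b\ge r$.

If $r$ is a half-integer, the interaction crossing the mirror depends on $\rho$ alone. Every other term involving a layer below $r$ equals its mirror image times a sign that depends on $\rho$. Distinct such terms have distinct images, and each image is a term of (2) with the same coupling.

The conditional couplings therefore lie in $\{0,J,2J\}$ or $\{0,K,2K\}$, and (G1) gives $\langle\sigma^{\pi A}_0\mid\rho\rangle_\Lambda\ge0$. Since $\sigma_0^A=\pm\sigma_0^{\pi A}$ with a sign determined by $\rho$, averaging over $\rho$ proves the claim. ∎

*Proof of Theorem 1.* Suppose $\mathcal O$ is non-trivial, and let $a$ be the lowest layer occurring in any of its elements. By the symmetry $b\mapsto N+1-b$, all elements lie in the block $I=\{a,\dots,N+1-a\}$. If $|I|=1$, then $\mathcal O=F_1$.

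Otherwise $a\le N/2$. Choose $A\in\mathcal O$ containing $a$, and fold at $r=a+\frac12$. Then $\pi A=A\triangle\{a,a+1\}$ belongs to $\mathcal O$. The group property gives $\{a,a+1\}\in\mathcal O$.

For $c\le(N-1)/2$, folding at $r=c+1$ sends $\{c,c+1\}$ to $\{c+1,c+2\}$. By induction and symmetry, every adjacent pair in $I$ belongs to $\mathcal O$. Hence $E_{|I|}\subseteq\mathcal O\subseteq F_{|I|}$, and $E_{|I|}$ has index two in $F_{|I|}$.

Finally let $J\ge K$. Given the layers above $a$, the layers $1,\dots,a$ form a ferromagnet, because $J+K\varepsilon_e^{a+1}\ge0$. As in Lemma 1, this yields $m_{\{a,a+1\}}\le m_{\{a\}}$, which excludes $E_{|I|}$. ∎

We next show that the transitions really separate. Define
$$K^{(c)}(J)=\inf\{K:m_{\{c,c+1\}}>0\},\qquad J^{(a)}(K)=\inf\{J:m_{\{a\}}>0\}.$$

**Theorem 2.** *Fix $N\ge2$ and $d\ge2$.*

*(a) For $1\le c<N$, as $J\to0$,*
$$K^{(c)}(J)=\beta_*-g_cJ^2+o(J^2),\qquad g_c=\frac{(1-\theta^c)(1-\theta^{N-c})}{(1-\theta)^2}.$$

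*(b) Let $z_a\in\{1,2\}$ be the number of layers adjacent to $a$. As $K\to0$,*
$$J^{(a)}(K)=\beta_*-z_a\theta K+o(K).$$

For $N=d=2$, part (b) gives the tangent of the self-dual line $\sinh2J=e^{-2K}$, in agreement with [7].

The proof rests on a comparison of weakly interacting layers with a single Ising layer. Take $n$ Ising fields $\mu^1,\dots,\mu^n$, and put $\eta^b_e=\mu^b_x\mu^b_y$ and $\eta^S_e=\prod_{b\in S}\eta^b_e$. Consider the weight
$$\prod_e e^{\beta\sum_b\eta^b_e}\Big(1+\sum_U\lambda_U\,\mathbf 1\{\eta^S_e=1\text{ for all }S\in U\}\Big),\qquad\lambda_U\ge0.\tag{3}$$
Here $U$ runs over the non-trivial groups of subsets of $\{1,\dots,n\}$. Write $\lambda_S$ for the weight of $U=\{\emptyset,S\}$. Let $\lambda$ be the sum of all the $\lambda_U$, and $\kappa$ the sum over groups with more than two elements. Fix a layer $c$ and set
$$\delta=\frac12\sum_{S\ni c}\lambda_S\,\theta^{|S|-1}.$$
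Freeze $\mu^c$ to $+1$ outside $\Lambda$, and the other layers outside a larger box $\Lambda'$. Let $\mathcal M_\Lambda(\beta)$ be the Ising magnetization at the origin with plus boundary conditions outside $\Lambda$.

**Lemma 2.** *For every $\alpha>0$ there are $R$ and $\alpha_0>0$, independent of the boxes, with the following property. Suppose that $\lambda\le\alpha_0$, $|\beta-\beta_*|\le\alpha_0$ and $\kappa\le\alpha_0\lambda$, and that $\Lambda'$ contains the $2R$-neighbourhood of $\Lambda$. Then, under (3),*
$$\mathcal M_\Lambda(\beta+\delta-\alpha\lambda)\le\langle\mu^c_0\rangle\le\mathcal M_\Lambda(\beta+\delta+\alpha\lambda).$$

The proof is in Appendix A.

*Proof of Theorem 2(b).* Take $\mu^a=\sigma^a$ and $\beta=J$. With $v=e^{2K}-1$,
$$e^{K\varepsilon^a\varepsilon^{a+1}}\propto1+v\,\mathbf 1\{\varepsilon^a\varepsilon^{a+1}=1\}.$$
Expanding the product over $a$ gives (3), with $\lambda_{\{a,a+1\}}=v$ and $\kappa=O(K^2)$. For the layer $a$ we get $\delta=z_a\theta K+O(K^2)$.

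Set $J=\beta_*-yK$ and let $\Lambda\uparrow\mathbb Z^d$ in Lemma 2. By (G1), the use of two different boxes does not affect the limit. For small $K$, the layer is magnetized if $y<z_a\theta$ and is not if $y>z_a\theta$. Monotonicity in $J$ concludes. ∎

For part (a), change variables to $s=\sigma^1$ and $\mu^b=\sigma^b\sigma^{b+1}$, so that $n=N-1$. Then
$$-H=K\sum_{b,e}\eta^b_e+\sum_{e=xy}h_es_xs_y,\qquad h_e=J\sum_{a=1}^N\eta^1_e\cdots\eta^{a-1}_e.$$
Freeze the $\mu^b$ as above, and freeze $s$ outside a box $\Lambda''$ containing the $5$-neighbourhood of $\Lambda'$. Let $[\,\cdot\,]_\beta$ denote expectation under the weight $\prod_ee^{\beta\sum_b\eta^b_e}\cosh h_e$.

**Lemma 3.** *There is $C=C(N,d)$ such that, for $K\ge\beta_*/2$ and $J$ small, uniformly in the boxes,*
$$[\mu^c_0]_K\le\langle\mu_0^c\rangle\le[\mu^c_0]_{K+CJ^4}.$$

The proof is in Appendix B.

*Proof of Theorem 2(a).* Put $v=e^{2J}-1$ and $\tau_a=\eta^1_e\cdots\eta_e^{a-1}$. Averaging $\prod_a(1+v\mathbf 1\{s_e\tau_a=1\})$ over a sign $s_e$ gives
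$$\cosh h_e\propto1+\sum_{|I|\ge2}\frac{v^{|I|}}{2+Nv}\,\mathbf 1\{\tau_a\text{ is constant on }I\},$$
where $I$ runs over subsets of $\{1,\dots,N\}$.

This has the form (3). A pair $I=\{a,a'\}$ with $a<a'$ gives $S=\{a,\dots,a'-1\}$ and $\lambda_S=2J^2+O(J^3)$. Larger sets give $\kappa=O(J^3)$. Hence
$$\delta=J^2\sum_{a\le c<a'\le N}\theta^{a'-a-1}+O(J^3)=g_cJ^2+O(J^3).$$
Set $K=\beta_*-yJ^2$ and combine Lemmas 2 and 3. For small $J$, the product $\mu^c$ is ordered if $y<g_c$ and is not if $y>g_c$. Monotonicity in $K$ concludes. ∎

**Corollary.** *In every dimension $d\ge2$, the model (2) has exactly $\lfloor N/2\rfloor$ phases with purely composite order, namely all the $E_\ell$. The trivial phase and $F_N$ also occur, and so does $F_{N-2}$ if $N\ge3$. Each occupies a region with non-empty interior. In particular, the trilayer has exactly four phases and the four-layer model exactly five.*

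*Proof.* If $NJ<\beta_*$, comparison with $K=\infty$ shows that no single layer is magnetized. The coefficient $g_c$ is strictly increasing for $1\le c\le\lfloor N/2\rfloor$. For small $J$ we therefore have
$$K^{(\lfloor N/2\rfloor)}<\dots<K^{(2)}<K^{(1)}<K^{(0)}:=\infty.$$
By Theorem 1, the phase for $K^{(c)}<K<K^{(c-1)}$ is $E_{N+2-2c}$.

For $N\ge3$ and small $K$, the phase for $J^{(2)}<J<J^{(1)}$ is $F_{N-2}$. The asymptotics of Theorem 2 place an open set inside each of these windows.

The phase is $F_N$ for $J>\beta_*$, by (G1). It is trivial for $J+2K<\beta_*$, by (G2) applied to one layer given the others. For $N=3,4$ these phases exhaust the list in Theorem 1. ∎

For the trilayer, with spins $\sigma,\tau,\upsilon$ and $\tau$ in the middle, the complete list is:

| Phase | Ordered products |
|---|---|
| trivial | none |
| $F_1$ | $\tau$ |
| $E_3$ | $\sigma\tau,\ \tau\upsilon,\ \sigma\upsilon$ |
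| $F_3$ | all seven |

The phase $F_1$ has no counterpart in the ferromagnetic bilayer with equal layers. Neither $\sigma\upsilon$ nor $\sigma\tau\upsilon$ ever orders alone.

## 5. Scaling properties and robustness of the results

The new phases are narrow. For $1\le c<\lfloor N/2\rfloor$, Theorem 2 gives
$$K^{(c)}-K^{(c+1)}=\frac{\theta^c-\theta^{N-c-1}}{1-\theta}\,J^2+o(J^2).$$
The coefficient decays geometrically with the depth $c$. The planar trilayer phase $F_1$ has width $K/\sqrt2+o(K)$. These widths set the resolution that a numerical scan would need at weak coupling.

The cascade is caused by the ends of the stack.

**Proposition 2.** *Let $N\ge3$, and add to (2) the coupling $K$ between layers $N$ and $1$. Then there are exactly three phases: trivial, $E_N$ and $F_N$.*

*Proof.* The proof of Lemma 1 applies to every reflection axis of the ring of layers. Let $a\in A\in\mathcal O$. Folding about the axis through $a$ gives $A'\in\mathcal O$ with $a\in A'\subseteq\{a,\dots,a+\lfloor N/2\rfloor\}$. Folding about the axis between $a$ and $a+1$ then gives $A'\triangle\{a,a+1\}\in\mathcal O$. Thus $\{a,a+1\}\in\mathcal O$, and rotations give $E_N\subseteq\mathcal O$.

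The three phases occur for $J+2K<\beta_*$, for $NJ<\beta_*<K$, and for $J>\beta_*$, respectively. ∎

Theorem 1 implies that all order in (2) is generated by single layers and adjacent pairs. This can fail when the couplings depend on direction. Take $d=2$ and $N$ even. Let horizontal edges carry $\varepsilon^1\varepsilon^2,\varepsilon^3\varepsilon^4,\dots,\varepsilon^{N-1}\varepsilon^N$, and vertical edges carry $\varepsilon^1,\varepsilon^2\varepsilon^3,\dots,\varepsilon^{N-2}\varepsilon^{N-1},\varepsilon^N$, all with coupling $K$.

**Proposition 3.** *For large $K$, the only order parameter of this model is $\sigma^1\cdots\sigma^N$.*

*Proof.* The horizontal and vertical terms generate groups $G_h$ and $G_v$, whose only common non-empty element is the full set of layers. Given all other bonds, a bond is open with probability at least $\tanh K$ and closed with probability at least $e^{-2K}$. For large $K$, the edges with all bonds open therefore percolate, and the full product is ordered by (1).

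If $A\notin G_v$, choose a set of layers that meets $A$ oddly and every element of $G_v$ evenly. With probability tending to one as $\Lambda$ grows, the horizontal axis has an edge with all bonds closed on each side of the origin. Flipping the chosen layers between these two edges is compatible with $\omega$ and reverses $\sigma^A_0$. Hence $m_A=0$. The case $A\notin G_h$ is symmetric. ∎

Here the order parameter involves all $N$ layers, although no interaction involves more than two. The procedure of Proposition 1 still recovers it.

## 6. Conclusions

We have classified the composite orders of the ferromagnetic Ashkin–Teller stack for every number of layers and every dimension $d\ge2$. There are exactly $\lfloor N/2\rfloor$ purely composite phases, and their boundaries at weak intralayer coupling are governed by the critical Ising energy. The list of all phases is complete for $N\le4$ and for periodic stacks.

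For open stacks with $N\ge5$, we have shown only that the total number of phases lies between $\lfloor N/2\rfloor+3$ and $N+1$. Whether $F_{N-4},F_{N-6},\dots$ occur remains open, since their transition lines coincide to first order in $K$. We have not determined the order of the transitions, or excluded transitions that leave $\mathcal O$ unchanged.

## References

1. J. Carrasquilla and R. G. Melko, Nat. Phys. 13, 431 (2017).
2. E. van Nieuwenburg, Y.-H. Liu and S. Huber, Nat. Phys. 13, 435 (2017).
3. J. Greitemann, K. Liu and L. Pollet, arXiv:1804.08557.
4. W. Rządkowski, N. Defenu, S. Chiacchiera, A. Trombettoni and G. Bighin, arXiv:1907.05417.
5. J. Arnold, N. Lörch, F. Holtorf and F. Schäfer, arXiv:2311.10710.
6. C.-E. Pfister, J. Stat. Phys. 29, 113 (1982).
7. Y. Aoun, M. Dober and A. Glazman, arXiv:2301.10609.
8. A. Giuliani and V. Mastropietro, arXiv:cond-mat/0404701.
9. R. Fernández and J. Slawny, Commun. Math. Phys. 121, 91 (1989).
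10. G. S. Grest and M. Widom, Phys. Rev. B 24, 6508 (1981).
11. M. Suzuki, Phys. Rev. Lett. 28, 507 (1972).
12. J. Ginibre, Commun. Math. Phys. 16, 310 (1970).
13. S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge, 2017).
14. R. G. Edwards and A. D. Sokal, Phys. Rev. D 38, 2009 (1988).
15. G. Grimmett, J. Stat. Phys. 75, 67 (1994).
16. D. R. Simon, SIAM J. Comput. 26, 1474 (1997).
17. C. N. Yang, Phys. Rev. 85, 808 (1952).
18. M. Aizenman, H. Duminil-Copin and V. Sidoravicius, Commun. Math. Phys. 334, 719 (2015).
19. A. Messager and S. Miracle-Solé, J. Stat. Phys. 17, 245 (1977).
20. R. Holley, Commun. Math. Phys. 36, 227 (1974).
21. R. Kotecký and D. Preiss, Commun. Math. Phys. 103, 491 (1986).
22. M. Aizenman and G. Grimmett, J. Stat. Phys. 63, 817 (1991).

## Appendix A. Details on the comparison with a single layer

We prove Lemma 2. Constants in $O(\cdot)$ depend only on $n$ and $d$, while $C_R$ may also depend on $R$.

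We use Holley's criterion [20] in the following form. Let two positive measures on $\{0,1\}^E$ be given, one of which has single-bond conditional odds that increase with the other bonds. If their conditional odds are ordered for every bond and every conditioning, then the measures are stochastically ordered in the same way.

The Fortuin–Kasteleyn (FK) representation of the Ising model at coupling $\beta'$ has odds $k_\zeta(e^{2\beta'}-1)$. Here $k_\zeta=1$ if the other bonds $\zeta$ connect the endpoints, and $k_\zeta=\frac12$ otherwise. The exterior of $\Lambda$ counts as a single vertex.

**Effective bonds.** Put $u=e^{2\beta}-1$ and expand (3). A configuration consists of bonds $\omega^b_e$, which impose $\eta^b_e=1$, and groups $U_e$, which impose $\eta_e^S=1$ for $S\in U_e$. The trivial group is written $0$ and has $\lambda_0=1$. The weight is
$$W=u^{\#\text{open bonds}}\,\prod_e\lambda_{U_e}\times\#\{\text{compatible spin configurations}\}.$$

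Let $B_e$ be the cube of radius $R\ge2$ about the lower endpoint of $e$. For $b\ne c$, define two disjoint events:

- $L^b_e$: the endpoints of $e$ are joined by $\omega^b$ inside $B_e$.
- $D^b_e$: the $\omega^b$-cluster of one endpoint contains neither the other endpoint nor a boundary vertex of $B_e$.

Call $U_e$ *harmless* in two cases. The first is that none of its elements contains $c$. The second is that $U_e=\{\emptyset,S\}$, the event $D_e^b$ holds for some $b\in S\setminus\{c\}$, and $U_f=0$ for every other edge $f$ of $B_e$.

For edges meeting $\Lambda$, define:

- $\xi^-_e=1$ if $\omega^c_e=1$, or if $U_e=\{\emptyset,S\}$ with $c\in S$ and $L^b_e$ holds for all $b\in S\setminus\{c\}$;
- $\xi^+_e=1$ if $\omega_e^c=1$, or if $U_e$ is not harmless.

Otherwise these variables are $0$. We claim that
$$x\leftrightarrow y\text{ in }\xi^-\ \Longrightarrow\ \mu^c_x\mu^c_y\text{ is determined}\ \Longrightarrow\ x\leftrightarrow y\text{ in }\xi^+.\tag{A1}$$

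The first implication is immediate. For the second, suppose $x$ and $y$ lie in different $\xi^+$-clusters. Starting from the all-plus configuration, flip $\mu^c$ on one of these clusters that does not contain the exterior. The only violated constraints are harmless groups $U_f$ of the second kind on its boundary.

For each such $f$, flip $\mu^b$ on the cluster provided by $D^b_f$. This repairs $U_f$. It changes $\eta^b$ only on $\omega^b$-closed edges of $B_f$, where no other group is present. The resulting configuration is compatible and has $\mu^c_x\mu^c_y=-1$, which proves (A1).

It now suffices to compare $\xi^\pm$ with the FK measures at $\beta+\delta\pm\alpha\lambda$.

**The conditioned environment.** Fix $\xi\in\{\xi^-,\xi^+\}$, an edge $e$, and values $\zeta$ of $\xi$ off $e$. An *environment* is a configuration with $\omega^c_e=0$ and $U_e=0$. Let $\mathcal Z$ be the set of environments producing $\zeta$, and let $P$ be the normalized weight on $\mathcal Z$, with expectation $E$.

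Let $Q$ be the set of edges $f\ne e$ with $B_f\cap B_e\neq\emptyset$. Call an environment *clean* if $U_f=0$ on $Q$. For a clean environment, $\xi$ off $e$ does not depend on $(\omega^c_e,U_e)$. We have
$$W(\text{unclean environments producing }\zeta\text{ for some choice of }U_e)\le C_R\lambda\,W(\mathcal Z).\tag{A2}$$

To see this, erase the groups on $Q\cup\{e\}$. Then set $\omega^c_f=\zeta_f$ for every $f\ne e$ meeting $\Lambda$ whose cube contains an edge of $Q\cup\{e\}$. Erasing groups never changes a value of $\xi$ from $0$ to $1$, so the image lies in $\mathcal Z$. The map changes at most $C_R$ variables, and each change alters the number of compatible configurations by a factor at most $2^n$. It also removes at least one factor $\lambda_U\le\lambda$. This proves (A2).

Now condition on a clean environment in $\mathcal Z$, except for the bonds $\omega^b_f$ with $b\ne c$ and $f$ in $B_e$. Membership in $\mathcal Z$ does not depend on these bonds. Such a bond has conditional odds $u$ if its endpoints are joined in its own layer within $B_e$. It has odds $u/2$ if they are not joined even after wiring the boundary of $B_e$. In all cases its odds are one of these two values.

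By Holley's criterion, the joint law of these bonds lies between the product of free FK measures and the product of wired FK measures on $B_e$.

Under those two measures, the connection probabilities across $e$ are the free and plus Ising correlations in $B_e$. At $\beta_*$ both tend to $\theta$ as $R\to\infty$, by uniqueness. Given $\alpha_1>0$, choose $R$ and then $\alpha_0$ so that both are within $\alpha_1$ of $\theta$.

Call an environment *good* if it is clean and $L^b_e\cup D^b_e$ holds for every $b\neq c$. Put
$$\varphi_S=\prod_{b\in S\setminus\{c\}}\mathbf 1_{L^b_e},\qquad X=\sum_{S\ni c}\lambda_S\varphi_S.$$
The two stochastic bounds, together with (A2), give
$$P(\text{not good})=O(\alpha_1+C_R\lambda),\qquad EX=2\delta+O(\alpha_1\lambda+C_R\lambda^2).\tag{A3}$$

**The conditional odds.** For an environment, let $w_j$ be the total relative weight of the choices of $(\omega^c_e,U_e)$ that give $\xi_e=j$ and produce $\zeta$. Let $k=1$ if the environment determines $\eta^c_e$, and $k=\frac12$ otherwise.

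In a good environment, $\eta^b_e=1$ on $L^b_e$. On $D_e^b$, a cluster flip shows that $\eta^b_e$ is uniform and independent of the other $\eta^{b'}_e$. For either choice of $\xi$, it follows that
$$w_0=1+\sum_{S\not\ni c}\lambda_S\frac{1+\varphi_S}2+\sum_{S\ni c}\lambda_S\frac{1-\varphi_S}2+O(\kappa),$$
$$w_1=k\Big[u\Big(1+\sum_S\lambda_S\frac{1+\varphi_S}2\Big)+X\Big]+O(\kappa).$$
Consequently,
$$w_1=k\,[\,uw_0+(1+u)X\,]+O(\kappa).\tag{A4}$$

For the other environments in $\mathcal Z$, we have $w_0=1+O(\lambda)$ and $w_1=ku+O(\lambda)$, so (A4) holds with error $O(\lambda)$. Environments outside $\mathcal Z$ contribute only if they are unclean and $U_e\neq0$. By (A2), their total contribution is $O(C_R\lambda^2)W(\mathcal Z)$.

By (A1), on $\mathcal Z$ we have $k\le k_\zeta$ for $\xi^+$ and $k\ge k_\zeta$ for $\xi^-$. Average (A4) using (A3). The conditional odds of $\xi_e^+$ are at most, and those of $\xi^-_e$ at least,
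$$k_\zeta\,[\,u+2(1+u)\delta\,]+O(\alpha_1\lambda+\kappa+C_R\lambda^2).$$
The FK odds at $\beta+\delta\pm\alpha\lambda$ are
$$k_\zeta\,[\,u+2(1+u)(\delta\pm\alpha\lambda)\,]+O(\lambda^2).$$
Choose $\alpha_1$ small compared with $\alpha$, then $R$, and then $\alpha_0$. Holley's criterion gives both stochastic comparisons. Applying (A1) to the origin and the exterior proves Lemma 2. ∎

## Appendix B. The error made in summing out the first layer

We prove Lemma 3.

**Lower bound.** Replace each $s_xs_y$ by an independent sign $s_e$. This gives a ferromagnet whose $\mu$-marginal is $[\,\cdot\,]_K$. The original model is recovered by restricting $(s_e)$ to the subgroup of gradients, that is, by freezing characters. The lower bound follows from (G1).

**A covariance inequality.** The upper bound trades multi-spin terms for pair terms, in the manner of Aizenman and Grimmett [22]. Consider a ferromagnet containing terms $\eta_i$, $i\in T$, with couplings at least $\beta_*/2$. Put $p=1-e^{-\beta_*}$ and $\eta_T=\prod_{i\in T}\eta_i$. For every character $f$,
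$$\operatorname{Cov}(f,\eta_T)\le(2/p)^{|T|}\sum_{i\in T}\operatorname{Cov}(f,\eta_i).\tag{B1}$$

To prove this, split off from each term a part with coupling $\beta_*/2$, and call its bond $\omega_i$. Given the spins, these bonds are independent with means $p(1+\eta_i)/2$. By (G1),
$$\operatorname{Cov}(f,\eta_T)\le\operatorname{Cov}\Big(f,\prod_{i\in T}(1+\eta_i)\Big)=(2/p)^{|T|}\operatorname{Cov}\Big(f,\prod_{i\in T}\omega_i\Big).$$
Both $\mathbb E[f\mid\omega]$ and $\sum_{i\in T}\omega_i-\prod_{i\in T}\omega_i$ are increasing in $\omega$. By FKG, the last covariance is at most
$$\sum_{i\in T}\operatorname{Cov}(f,\omega_i)=\frac p2\sum_{i\in T}\operatorname{Cov}(f,\eta_i).$$
This proves (B1).

**Upper bound.** Summing over $s$ gives, up to a constant,
$$\Xi\prod_e\cosh h_e,\qquad\Xi=\sum_F\prod_{e\in F}t_e,\qquad t_e=\tanh h_e.$$
Here $F$ runs over the edge sets with even degree at every vertex of $\Lambda''$. Their connected components form a polymer gas.

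The Kotecký–Preiss theorem [21] gives $t_0=t_0(d)>0$ such that, uniformly in the volume, for $|t_e|\le t_0$,
$$\log\Xi=\sum_{\mathbf m}a_{\mathbf m}\prod_et_e^{m_e},\qquad\sum_{\mathbf m:\,m_e\ge1}|a_{\mathbf m}|\,t_0^{|\mathbf m|}\le1\quad\text{for every }e.$$
A polymer containing an edge that meets $\Lambda'$ either contains a cycle or leaves $\Lambda''$. It therefore has at least four edges, so only terms with $|\mathbf m|\ge4$ involve such an edge.

Expand each $t_e$ in products of the $\eta_e^b$. The absolute values of the coefficients sum to at most $\tan(NJ)$. Thus
$$\log\Xi=\text{const}+\sum_Tc_T\,\eta_T,$$
where $T$ runs over sets of pairs $i=(b,e)$ with $e$ meeting $\Lambda'$. A monomial $\mathbf m$ produces only sets with $|T|\le n|\mathbf m|$, supported on its own edges. For small $J$ and every $i$, this gives
$$\sum_{T\ni i}|c_T|(2/p)^{|T|}\le\Big(\frac{(2/p)^n\tan NJ}{t_0}\Big)^4\le CJ^4.\tag{B2}$$

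The true $\mu$-marginal is that of the ferromagnet with independent signs $s_e$, perturbed by $\sum_Tc_T\eta_T$. By (G2), replacing each $c_T$ by $|c_T|$ can only increase $\langle\mu^c_0\rangle$.

Now interpolate for $0\le y\le1$, giving $\eta_T$ the coupling $(1-y)|c_T|$ and $\eta_i$ the coupling $K+yCJ^4$. The derivative of $\langle\mu^c_0\rangle$ in $y$ is
$$CJ^4\sum_i\operatorname{Cov}(\mu^c_0,\eta_i)-\sum_T|c_T|\operatorname{Cov}(\mu^c_0,\eta_T),$$
which is non-negative by (B1) and (B2). At $y=1$ the expectation equals $[\mu^c_0]_{K+CJ^4}$. This proves Lemma 3. ∎
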